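\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A calculus proof of two identities of Boyd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(k)$ be the Mahler measure of $x+x^{-1}+y+y^{-1}+k$. We give short,
self-contained proofs of the identities $m(5)=6m(1)$, due to Lal\'in, and
$m(8)=4m(2)$, due to Lal\'in and Rogers. Each is obtained by integrating
elementary relations between angles along a real arc.
\end{abstract}

\noindent{\it keywords}: Mahler measure, Jensen's formula, dilogarithm, periods

\noindent{\it 2020 Mathematics Subject Classification}: 11R06, 33B30

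\section{Introduction}

Among the families in Boyd's experiments \cite{Bo} is
\[P_k(x,y)=x+\frac1x+y+\frac1y+k,\]
with logarithmic Mahler measure
\[m(k)=\int_0^1\!\!\int_0^1
\log\left|P_k\left(\e^{2\pi\ii s},\e^{2\pi\ii t}\right)\right|\dd s\dd t.\]
For integers $k\neq0,\pm4$, his data suggest that $m(k)$ is a rational multiple
of $L'(E_k,0)$, where $E_k$ is the elliptic curve defined by $P_k=0$. Deninger
\cite{D} and Rodriguez-Villegas \cite{RV} placed such formulas within the
Bloch--Beilinson conjectures. Since an isogeny preserves the $L$-function, some
of the numbers $m(k)$ should have rational ratios. We are concerned with two of
these predictions.

\begin{thm}\label{main}
We have
\begin{align}
m(8)&=4m(2),\label{eqA}\\
m(5)&=6m(1).\label{eqB}
\end{align}
\end{thm}

Identity \eqref{eqA} is due to Lal\'in and Rogers \cite{LR}, and \eqref{eqB} to
Lal\'in \cite{La}. Their proofs combine functional equations for $m(k)$ with
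relations in $K_2$ of an elliptic curve, evaluated by means of the elliptic
dilogarithm. Kontsevich and Zagier \cite{KZ} asked for an elementary proof of
\eqref{eqB}, and Guillera and Rogers \cite{GR} gave one. It starts from
hypergeometric expansions of $m(1)$ and $m(16)$, sums a one-parameter deformation
of the resulting series with a Wilf--Zeilberger pair, takes a limit, and reaches
$m(5)$ through a functional equation of Kurokawa and Ochiai \cite{KO}. A
Wilf--Zeilberger pair for \eqref{eqA} was found recently by Chen, Liu and Lu
\cite{CLL}.

In this note we compare the two sides of each identity directly. We need no
elliptic curves, hypergeometric series or functional equations for $m(k)$. Beyond
calculus, the only result we assume is Jensen's formula.

The argument is indebted to the regulator proofs. Lemma \ref{dilog} is the
classical exactness of the regulator form on a Steinberg symbol, written out on a
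real arc; its use for comparing Mahler measures goes back to Rodriguez-Villegas
\cite{RV2}. The relations in Section \ref{angles} were found by restricting the
auxiliary function $f$ of \cite[Section 4]{La} to such an arc and symmetrizing.
Real integrals of a logarithm against an angle are also central to the evaluation
of $m(1)$ by Rogers and Zudilin \cite{RZ}.

\section{Integral identities}

The facts in this section are standard. Jensen's formula says that the mean of
$\log|X-\alpha|$ over $|X|=1$ is $\log\max(1,|\alpha|)$. Applied to $X^2\mp1$, it
gives
\begin{equation}\label{euler}
\int_0^{\pi/2}\log(2\sin\varphi)\dd\varphi
=\int_0^{\pi/2}\log(2\cos\varphi)\dd\varphi=0.
\end{equation}
Write $\arccosh^+t=\arccosh\max(1,t)$.

\begin{lem}\label{jensen}
For $k>0$,
\[\frac\pi2\,m(k)=\int_0^{\pi/2}\arccosh^+\frac{k}{4\sin\varphi}\dd\varphi.\]
\end{lem}

\begin{proof}
The substitution $(x,y)=(XY,X/Y)$ preserves the Haar measure of the torus and
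turns $P_k$ into $k+p\,(Y+Y^{-1})$, where $p=X+X^{-1}$ is real. For $p\ne0$, the
roots of $Y^2+(k/p)Y+1$ have absolute values
$\exp\bigl(\pm\arccosh^+\frac{k}{2|p|}\bigr)$. Hence the mean of $\log|P_k|$ over
$Y$ is $\log|p|+\arccosh^+\frac{k}{2|p|}$. Now put $X=-\ii\e^{\ii\varphi}$, so
that $p=2\sin\varphi$, and average over $\varphi$ using \eqref{euler}.
\end{proof}

Logarithms and arguments will always take their principal values.

\begin{lem}\label{dilog}
Let $n,u_0>0$. Let $\beta=\beta(u)$ be continuous, increasing and bounded for
$u\geq u_0$, and smooth for $u>u_0$, with $\beta(u_0)=0$. Then
\[\int_{u=u_0}^\infty\log\left|1+\e^{-nu+\ii\beta}\right|\dd\beta
=n\int_{u_0}^\infty\arg\left(1+\e^{-nu+\ii\beta}\right)\dd u.\]
\end{lem}

\begin{proof}
Both integrands are $O(\e^{-nu})$, so the integrals converge. Their difference is
$\im\int\log(1+\e^\zeta)\dd\zeta$, taken along $\zeta=-nu+\ii\beta$. The
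primitive $\sum_{j\geq1}(-1)^{j-1}\e^{j\zeta}/j^2$ is real at $u=u_0$ and tends
to $0$ as $u\to\infty$.
\end{proof}

\section{The relationship with real arcs}

We now express the two measures in each identity as integrals over a common arc.

For \eqref{eqA}, let $b$ run over $(0,\frac\pi2)$ and define
$a\in(0,\frac\pi{12}]$ by
\begin{equation}\label{arcA}
\sin2b=2\sin2a.
\end{equation}
Put $\ell(\varphi)=\log\cot\varphi$, so that $\cosh\ell(\varphi)=1/\sin2\varphi$.
For $b\leq\frac\pi4$ we then have
\[\arccosh\frac{2}{\sin2b}=\ell(a),\qquad\arccosh\frac{1}{2\sin2a}=\ell(b).\]
In Lemma \ref{jensen}, substitute $\varphi=2b$ when $k=8$. When $k=2$, only
$\varphi\le\frac\pi6$ contributes, and we substitute $\varphi=2a$. Both $\ell(a)$
and $\ell(b)\,\mathrm{d}a/\mathrm{d}b$ are invariant under $b\mapsto\frac\pi2-b$,
so we obtain
\begin{equation}\label{m82}
\frac\pi2\,m(8)=\int\ell(a)\dd b,\qquad\frac\pi2\,m(2)=\int\ell(b)\dd a,
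\end{equation}
with both integrals over the whole arc $0<b<\frac\pi2$.

For \eqref{eqB}, let $u$ run over $[\log2,\infty)$ and define
$\theta,\psi\in[0,\frac\pi2)$ by
\begin{equation}\label{arcB}
\cosh u\cos\theta=\frac54,\qquad\cosh2u-\sinh2u\cos\psi=\frac14.
\end{equation}
These angles exist because $\cosh u\geq\frac54$ and
$0<\cosh2u-\frac14\leq\sinh2u$. We claim that, integrating over this arc,
\begin{equation}\label{m51}
\frac\pi2\,m(5)=\int u\dd\theta,\qquad\frac\pi2\,m(1)=\int\psi\dd u.
\end{equation}
The first formula is Lemma \ref{jensen} with $\varphi=\frac\pi2-\theta$. For the
second, consider the set of $(u,\varphi)\in\mathbb{R}\times(0,\frac\pi2)$ on which
the function
\[\cosh2u-\sinh2u\cos\varphi
=\sin\varphi\,\cosh\left(2u+\log\tan\frac\varphi2\right)\]
is less than $\frac14$. The left side is at least $1$ for $u\le0$, while for
$u>0$ it increases with $\varphi$, starting from $\e^{-2u}$. So the set is
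$\{u>\log2,\ 0<\varphi<\psi(u)\}$, and its area is $\int\psi\dd u$. The right
side shows that its slice at a fixed $\varphi$ has length
$\arccosh^+\frac1{4\sin\varphi}$. By Lemma \ref{jensen}, its area is also
$\frac\pi2m(1)$.

\section{Relationships between angles}\label{angles}

On the first arc, put $s=\tan a$ and $t=\tan b$, so that $t>s>0$. Equation
\eqref{arcA} becomes $t-2s=st(2t-s)$, and therefore
\[\tan(b-2a)=\frac{t-2s-s^2t}{1+s(2t-s)}=\frac{2st(t-s)}{2(t-s)/t}=st^2.\]
The angle $c=b-2a$ lies in $(-\frac\pi6,\frac\pi2)$ and has positive tangent.
Hence $0<c<\frac\pi2$, and
\begin{equation}\label{relA}
\ell(c)=\ell(a)+2\ell(b).
\end{equation}

On the second arc, put $\rho=\e^{-u}$ and $w=\rho\e^{\ii\theta}$. The first
equation in \eqref{arcB} becomes $2(1+\rho^2)\re w=5\rho^2$. Thus the number
$z=1+\rho^2-w$ satisfies
\[|z|^2=(1+\rho^2)^2-5\rho^2+\rho^2=(1-\rho^2)^2,\]
\[\frac{\re z}{|z|}=\frac{(1+\rho^2)^2-\frac52\rho^2}{1-\rho^4}
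=\frac{\cosh2u-\frac14}{\sinh2u}=\cos\psi.\]
Since $\im z\leq0$, we conclude that $z=(1-\rho^2)\e^{-\ii\psi}$. (The function
$f$ of \cite{La} takes the value $\bar wz$ at the point $(-1/w,-1/\bar w)$ of
$P_5=0$. We will not use this fact.)

We need one more angle. By \eqref{arcB},
\[\frac{(1-w)^2}{w}=w+\frac1w-2=\frac12-2\ii\sinh u\sin\theta.\]
Let $-\beta$ be the argument of this number. Then $\tan\beta=4\sinh u\sin\theta$,
so $\beta$ increases from $0$ to $\frac\pi2$ along the arc. Comparing absolute
values and arguments gives
\begin{equation}\label{beta}
|1-w|^2=\frac{\rho}{2\cos\beta},\qquad 2\arg(1-w)=\theta-\beta.
\end{equation}
No multiple of $2\pi$ appears, as both sides of the last equation lie in
$(-\pi,\pi)$. Moreover,
\[\rho\e^{\ii\beta}=w\,\frac{1-\bar w}{1-w}=\frac{w-\rho^2}{1-w},\]
which yields the two factorizations on which the proof rests:
\begin{equation}\label{relB}
1+\rho\e^{\ii\beta}=\frac{1-\rho^2}{1-w},\qquad
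1+\rho^3\e^{\ii\beta}=\frac{(1-\rho^2)z}{1-w}
=\frac{(1-\rho^2)^2\,\e^{-\ii\psi}}{1-w}.
\end{equation}

\section{End of the proof}

Along the first arc, $b$ and $c$ both go from $0$ to $\frac\pi2$, while $a$
starts and ends at $0$. Since $\int_0^{\pi/2}\ell(\varphi)\dd\varphi=0$ by
\eqref{euler}, we have
\[\int\ell(a)\dd a=\int\ell(b)\dd b=\int\ell(c)\dd c=0.\]
Inserting \eqref{relA} into the last of these integrals, we find
\[0=\int\bigl(\ell(a)+2\ell(b)\bigr)(\mathrm{d}b-2\dd a)
=\int\ell(a)\dd b-4\int\ell(b)\dd a.\]
By \eqref{m82}, this says that $m(8)=4m(2)$.

Along the second arc, apply Lemma \ref{dilog} with $n=1$ and with $n=3$. In view
of \eqref{beta} and \eqref{relB}, it gives
\begin{align*}
\int\log\frac{1-\rho^2}{|1-w|}\dd\beta&=\int\frac{\beta-\theta}{2}\dd u,\\
\int\log\frac{(1-\rho^2)^2}{|1-w|}\dd\beta
&=3\int\left(\frac{\beta-\theta}{2}-\psi\right)\dd u.
\end{align*}
Four times the first equation minus twice the second eliminates $\log(1-\rho^2)$
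and leaves
\[-\int\log|1-w|^2\dd\beta+\int(\beta-\theta)\dd u=6\int\psi\dd u.\]
By \eqref{beta} we have $-\log|1-w|^2=u+\log(2\cos\beta)$, so the first term on
the left equals $\int u\dd\beta$ by \eqref{euler}. Also by \eqref{beta}, the
difference $\beta-\theta$ vanishes at $u=\log2$ and is $O(\e^{-u})$. Integrating
by parts, the second term therefore equals $\int u\dd\theta-\int u\dd\beta$. We
are left with
\[\int u\dd\theta=6\int\psi\dd u.\]
By \eqref{m51}, this says that $m(5)=6m(1)$, and Theorem \ref{main} is proved.
\qed

\medskip

It would be interesting to know whether other identities of Boyd, such as the one
of conductor $37$ proved in \cite{RV2}, come from equally short relations between
angles.

\end{document}
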